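\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AssD}{\textup{(D)}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large The optimal constant in the $L_\infty$-estimate\\ for the torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension $d$, the smallest constant $Q_d$ such that
$\|H^{-1}\|_{\infty\to\infty}\le Q_d\|H^{-1}\|_{2\to2}$ for all invertible positive selfadjoint
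operators $H$ whose semigroup is dominated by the heat semigroup on $\R^d$.
Equality holds for a Schr\"odinger operator with a radial measure as potential.
For $d\ge2$, the number $Q_d$ is also the supremum, over all Euclidean domains, of the
first Dirichlet eigenvalue times the maximum of the torsion function, and no set of finite
measure attains it. In high dimensions, $Q_d=\frac d8+\frac14\sqrt{\pi d}+O(d^{1/6})$.
\end{abstract}

\section{Introduction and main results}\label{sec_intro}

Let $\Delta_D$ be the Dirichlet Laplacian on an open set $D\subseteq\R^d$. The supremum of
the torsion function $u_D=(-\Delta_D)^{-1}\ind$ and the reciprocal of the ground state energy
are the norms of the same operator $(-\Delta_D)^{-1}$, on $L_\infty$ and on $L_2$.
Their quotient lies between two constants that depend only on $d$.
The best lower constant is $1$; see \cite{ber17}, \cite{hlp18}.
Upper bounds were given in \cite{baca94} for simply connected planar domains and in
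\cite{beca09}, \cite{gism10}, \cite{vog19}, \cite{bmw23} for general domains.
In this paper we find the best upper constant.

We work in the setting of Vogt \cite[Thm.~1.5]{vog19}, which is the following.
\begin{itemize}
\item[\AssD]
The set $\Omega\subseteq\R^d$ is measurable, $H$ is selfadjoint in $L_2(\Omega)$,
$E_0(H):=\inf\sigma(H)>0$, and
\[
  |e^{-tH}F|\le e^{t\Delta}|F| \qquad \bigl(t\ge0,\ F\in L_2(\Omega)\bigr).
\]
\end{itemize}
Here $\Delta$ is the Laplacian on $\R^d$, and functions on $\Omega$ are always extended by zero.
The domination in \AssD\ is equivalent to the existence of an integral kernel $p_t$ of $e^{-tH}$
with $|p_t(x,\xi)|\le k_t(x-\xi)$, where $k_t$ is the Gauss kernel.
It holds for Dirichlet Laplacians, also in the presence of magnetic fields and nonnegative
potentials. The quantity of interest is
\[
  q(H):=E_0(H)\,\|H^{-1}\|_{\infty\to\infty},
\]
the norm being taken over $L_2\cap L_\infty$. It is invariant under dilations, it is at least $1$,
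and $q(-\Delta_D)=E_0(-\Delta_D)\|u_D\|_\infty$.

The paper \cite{vog19} has two main results. One bounds $e^{E_0t}\|e^{-tH}\|_{\infty\to\infty}$
by a multiple of $(1+t)^{d/4}$; the optimality of this exponent has recently been announced in
\cite[Sect.~1.1]{kmpw26}. The other one, which is our subject, states that \AssD\ implies
\begin{equation}\label{vogt}
  q(H)\le C_d:=\frac d8+\frac14\sqrt{5\bigl(1+\tfrac14\ln2\bigr)}\,\sqrt d+1
  \approx\frac d8+0.6055\sqrt d+1 .
\end{equation}
Ba\~nuelos, Mariano and Wang \cite{bmw23} refined the method and obtained somewhat smaller
constants for Dirichlet Laplacians, for instance $2.03785$ in place of $C_2\approx2.1063$.
These appear to be the best bounds known, and \cite{bmw23} records the sharp bound as an open problem.
For comparison, let $\nu:=\frac d2-1$ and let $j$ be the first positive zero of the Bessel
function $J_\nu$. For every ball $B$ one has
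\[
  q(-\Delta_B)=q_d:=\frac{j^2}{2d}=\frac d8+O(d^{1/3}).
\]
So the leading term in \eqref{vogt} is correct, while the order of the second term is left
undecided. Henrot, Lucardesi and Philippin \cite[Sect.~3.1]{hlp18} conjectured that
$q(-\Delta_D)$ has no maximizer among bounded open sets. They excluded $C^2$-sets at which the
functional is shape differentiable.

The optimal constant is expressed in terms of a scalar differential equation.

\begin{lemma}\label{def-lemma}
\textup{(a)} There is exactly one function $y\colon(0,\infty)\to(0,1)$ satisfying
\begin{equation}\label{ode}
  y'=\frac{1-y^2}{1+3y^2}\Bigl(3y^2-1-\frac{d-1}{r}\,y\Bigr),
  \qquad \lim_{r\to\infty}y(r)=\frac1{\sqrt3}\,.
\end{equation}

\textup{(b)} There is exactly one $R\in(0,j)$ satisfying
\begin{equation}\label{match}
  \frac{J_{\nu+1}(R)}{J_\nu(R)}=y(R)+\frac{2R}{d}\bigl(1-y(R)^2\bigr).
\end{equation}
\end{lemma}

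With these $y$ and $R$ we define $U:=\frac1{2(1-y^2)}$ and
\begin{equation}\label{Q-def}
  Q_d:=\frac{R^2}{2d}+U(R),\qquad
  u_*(x):=\begin{cases} Q_d-\frac{|x|^2}{2d} & \text{if } |x|\le R,\\[0.5ex]
                         U(|x|) & \text{if } |x|>R.\end{cases}
\end{equation}
We will see that $\mu:=(\Delta u_*+1)/u_*$ is a nonnegative measure. It vanishes for $|x|<R$,
has a constant surface density on the sphere $|x|=R$, and has a bounded density for $|x|>R$.

\begin{theorem}\label{main}
Let $d\in\N$, and let Assumption~\AssD\ hold. Then
\[
  q(H)\le Q_d .
\]
The operator $H_*=-\Delta+\mu$ in $L_2(\R^d)$ satisfies \AssD, with $E_0(H_*)=1$ and $q(H_*)=Q_d$.
\end{theorem}

For $d\ge2$ the constant cannot be lowered by restricting to Dirichlet Laplacians.
Part (b) of the next result proves the conjecture from \cite{hlp18} mentioned above.

\begin{theorem}\label{domains}
Let $d\ge2$.

\textup{(a)} The supremum of $q(-\Delta_D)$ over all open sets $D\subseteq\R^d$ with
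$E_0(-\Delta_D)>0$ equals $Q_d$, and so does the supremum over all bounded connected
open sets with smooth boundary.

\textup{(b)} If $D$ has finite measure, then $q(-\Delta_D)<Q_d$.

\textup{(c)} Let $D_k$ be open sets of finite measure with $E_0(-\Delta_{D_k})=1$, and let
$x_k\in D_k$ satisfy $u_{D_k}(x_k)\to Q_d$. Then $u_{D_k}(x_k+\cdot\,)\to u_*$ in
$L_{2,\mathrm{loc}}(\R^d)$.
\end{theorem}

Our last result shows that a term of order $\sqrt d$ is really present.
In particular, balls are not optimal to second order.

\begin{theorem}\label{asymp}
Let $a'=-1.01879\ldots$ be the largest zero of the derivative of the Airy function. Then,
as $d\to\infty$,
\[
  Q_d=\frac d8+\frac{\sqrt\pi}{4}\,d^{1/2}+\frac{\sqrt\pi\,(a')^2}{4^{5/3}}\,d^{1/6}+O(1).
\]
\end{theorem}

\begin{remark}
(a) For $d=1$ one has $y\equiv1/\sqrt3$, so
\[
  Q_1=\frac34+\frac{R^2}2,\qquad\text{where}\quad \tan R=\frac1{\sqrt3}+\frac{4R}3,\quad 0<R<\frac\pi2\,.
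\]
The extremal potential is $\frac43\ind_{\{|x|>R\}}+\frac{4R}3(\delta_R+\delta_{-R})$.
Open subsets of $\R$ only give $q_1=\pi^2/8$, which explains the restriction $d\ge2$ in
Theorem~\ref{domains}.

(b) The following approximate values of $Q_d$ come from a numerical integration of \eqref{ode}.
They play no role in the proofs.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$d$ & 1 & 2 & 3 & 4 & 5\\ \hline
$q_d$ (ball) & 1.234 & 1.446 & 1.645 & 1.835 & 2.019\\ \hline
$Q_d$ (optimal) & 1.379 & 1.661 & 1.916 & 2.153 & 2.379\\ \hline
$C_d$ from \eqref{vogt} & 1.731 & 2.106 & 2.424 & 2.711 & 2.979\\ \hline
\end{tabular}
\end{center}

(c) Some size restriction is needed in Theorem~\ref{domains}(b). Indeed, take a maximizing
sequence of bounded sets with ground state energy $1$; a disjoint union of translates of these sets
attains $Q_d$. Our results do not settle the corresponding problems for convex domains or for
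simply connected planar domains.
\end{remark}

Section~\ref{sec_profile} treats the differential equation and contains the proof of
Lemma~\ref{def-lemma}. In Section~\ref{sec_weighted} we establish a pointwise estimate for
$H^{-1}$, from which all upper bounds follow. The three theorems are proved in
Section~\ref{sec_proofs}.

\section{The radial profile}\label{sec_profile}

From now on $n:=d-1$, and radial functions on $\R^d$ are identified with functions of $r=|x|$.
We write $B_r$ for the open ball of radius $r$ about the origin and $\sigma$ for the area of the
unit sphere ($\sigma=2$ if $d=1$). Along with Lemma~\ref{def-lemma} we prove the following facts,
which make $\mu$ nonnegative.

\begin{proposition}\label{profile}
\textup{(a)} The functions $y$ and $U$ are nonincreasing, and $U$ is convex.

\textup{(b)} One has $U'(R)+R/d>0$, and $\Delta U+1>0$ for $r>R$.
\end{proposition}

The functions
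\[
  A(s):=3s-\frac1s\,,\qquad m(s):=\frac{s}{(1-s^2)^2}
\]
are strictly increasing on $(0,1)$, and the differential equation in \eqref{ode} can be written as
\begin{equation}\label{ode2}
  \bigl(\ln m(y)\bigr)'=A(y)-\frac nr\,.
\end{equation}
Since $m(y)=4U^2y$ and $3y^2-1=y^2+1-1/U$, another form of it is
\begin{equation}\label{ode3}
  y'=y^2+1-\frac1U-\Bigl(\frac nr+\frac{2U'}U\Bigr)y .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{def-lemma}(a) and Proposition~\ref{profile}(a)]
If $y_1,y_2$ both satisfy \eqref{ode}, then by \eqref{ode2} the function
$|\ln m(y_1)-\ln m(y_2)|$ is nondecreasing. It tends to $0$ at infinity, so $y_1=y_2$.

Put $s_0:=1/\sqrt3$. For $n=0$ the solution is $y\equiv s_0$ and all assertions are clear, so let
$n\ge1$. For $k\in\N$ let $y_k$ solve the differential equation with $y_k(k)=s_0$.
The right hand side of the equation is negative at $y=s_0$, and the constant $1$ is a solution.
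Hence $y_k$ exists on $(0,k]$ and takes values in $[s_0,1)$. Solutions do not cross, so
$y_k\le y_{k+1}$ on $(0,k]$. Moreover $A(y_k(r))\le n/r$ on $(0,k]$: otherwise \eqref{ode2}
would force $y_k$ to increase on all of $[r,k]$, contradicting $y_k(k)=s_0$.
The limit $y:=\lim_k y_k$ is therefore a solution on $(0,\infty)$ with $s_0\le y\le1$ and
\[
  \zeta:=\frac nr-A(y)\ge0 .
\]
As $A(s_0)=0$, this gives $y(r)\to s_0$ for $r\to\infty$. In particular $y$ is not the constant
solution $1$, so $y<1$ everywhere.

We have $y'=-\frac{y(1-y^2)}{1+3y^2}\zeta\le0$, so $y$ and $U$ are nonincreasing. Further,
\[
  \zeta'=-\frac n{r^2}+\chi\zeta,\qquad\text{where }\ \chi:=\frac{1-y^2}{y}
\]
is a positive nondecreasing function of $r$. Since $\zeta$ vanishes at infinity,
\[
  \zeta(r)=\int_0^\infty\frac{n}{(r+s)^2}\exp\Bigl(-\int_0^s\chi(r+\tau)\,d\tau\Bigr)ds ,
\]
which shows that $\zeta$ is nonincreasing. Finally,
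\begin{equation}\label{Uprime}
  -U'=\frac{y^2}{(1-y^2)(1+3y^2)}\,\zeta=\frac{\zeta}{y^{-2}+2-3y^2}\,.
\end{equation}
The last denominator is positive and nondecreasing in $r$. Thus $U'$ is nondecreasing.
\end{proof}

Let $\Phi(r):=r^{-\nu}J_\nu(r)$. This is a smooth radial solution of $-\Delta\Phi=\Phi$ which is
positive on $B_j$. On $(0,j)$ the function $b:=-\Phi'/\Phi=J_{\nu+1}/J_\nu$ satisfies
\begin{equation}\label{b}
  b'=b^2-\frac nr\,b+1,\qquad b(r)=\sum_{k=1}^\infty\frac{2r}{j_k^2-r^2}\,,
\end{equation}
where $j=j_1<j_2<\cdots$ are the positive zeros of $J_\nu$; see \cite[\S15.41]{wat44}.

\begin{proof}[Proof of Lemma~\ref{def-lemma}(b) and Proposition~\ref{profile}(b)]
Put
\[
  c:=\frac r{dU}\,,\qquad a:=\frac{U'+r/d}{U}\,,\qquad \beta:=y+c,\qquad N:=b-\beta .
\]
Then \eqref{match} reads $N(R)=0$. We have $U'/U=a-c$ and $c'=\frac1U-\frac nrc-c(a-c)$.
Adding this to \eqref{ode3} gives $\beta'=\beta^2-\frac nr\beta+1-a(2y+c)$, so by \eqref{b},
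\[
  N'=\Bigl(b+\beta-\frac nr\Bigr)N+a(2y+c).
\]
Thus there is a positive integrating factor $I$ on $(0,j)$ such that $(IN)'$ has the sign of
$U'+r/d$. The latter function is strictly increasing because $U$ is convex. So there is
$r_1\in[0,j]$ such that $IN$ is strictly decreasing on $(0,r_1)$ and strictly increasing on
$(r_1,j)$. Now $N<0$ near $0$, since $b(0)=0$ and $\beta\ge1/\sqrt3$, and $N(r)\to\infty$ as
$r\to j$. It follows that $N$ has exactly one zero $R$, that $R>r_1$, and that
\begin{equation}\label{N-sign}
  N<0\ \text{ on }(0,R),\qquad N>0\ \text{ on }(R,j).
\end{equation}
From $R>r_1$ we get $U'+r/d>0$ on $[R,\infty)$, and there
\[
  \Delta U+1=U''+\frac nr\Bigl(U'+\frac rd\Bigr)+\frac1d>0. \qedhere
\]
\end{proof}

\section{A pointwise weighted estimate}\label{sec_weighted}

The upper bounds in Theorems~\ref{main} and~\ref{domains} rest on the following result.

\begin{theorem}\label{pointwise}
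There is a radial function $G\in L_1(\R^d)$, bounded below by a positive constant on each
bounded set, with $\int G=Q_d$ and the following property.
Let \AssD\ hold with $E_0(H)\ge1$, let $F\in L_2\cap L_\infty(\Omega)$ and $v:=H^{-1}F$.
Then at every Lebesgue point $x$ of $|v|^2$,
\[
  \frac{|v(x)|^2}{Q_d}
  +\int_{\R^d}G(\xi)\,\Bigl|F(x+\xi)-\frac{v(x+\xi)}{u_*(\xi)}\Bigr|^2d\xi
  \le\int_{\R^d}G(\xi)\,|F(x+\xi)|^2\,d\xi .
\]
\end{theorem}

\begin{remark}
The weights are suggested by a formal computation, which is not needed for the proof.
Let $-\Delta+\mu$ have torsion function $u$, ground state $\varphi$, and Green function $G$ with
pole $0$. A variation $\dot\mu$ of the potential changes $u(0)$ by $-\int Gu\,d\dot\mu$ and
$E_0$ by a multiple of $\int\varphi^2\,d\dot\mu$. For a maximizer one therefore expects
$Gu\ge\varphi^2$, with equality on the support of $\mu$, after normalizing $\varphi$.
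For radial functions the equality leads to \eqref{ode}, with $y=-(\ln(\varphi/u))'$.
We will test the equation $Hv=F$ with $(G/u)v$ and split $G/u$ into $(\varphi/u)^2$ and a
nonnegative remainder.

Geometric means of two solutions also underlie the optimal Hardy weights in \cite{dfp14}, and
division by the torsion function is the basic device of \cite{adfjm19}.
\end{remark}

We begin with two lemmas, in which $H$, $F$ and $v$ are as in Theorem~\ref{pointwise}.
Note that $v=\int_0^\infty e^{-tH}F\,dt$ is bounded, because $\|e^{-tH}F\|_\infty\le\|F\|_\infty$
for all $t$ and $\|e^{-tH}F\|_\infty\le\|k_1\|_2\,e^{1-t}\|F\|_2$ for $t\ge1$. Also, as $t\to0$,
\begin{equation}\label{quot}
  \frac{v-e^{-tH}v}t=\frac1t\int_0^te^{-sH}F\,ds\longrightarrow F
  \quad\text{in $L_2$ and weak$^*$ in $L_\infty$.}
\end{equation}
The first lemma is a version of the IMS localization formula (cf.\ \cite[Thm.~3.2]{cfks87}).
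It is the place where the spectral bound is used.

\begin{lemma}\label{ims}
If $f\colon\R^d\to\R$ is bounded and Lipschitz continuous, then
\[
  \Re\int f^2\,\overline vF\ge\int\bigl(f^2-|\nabla f|^2\bigr)|v|^2 .
\]
\end{lemma}

\begin{proof}
Since $p_t(x,\xi)=\overline{p_t(\xi,x)}$, we have
\begin{align*}
  \Re\int f^2\,\overline v\,e^{-tH}v
  &=\langle e^{-tH}(fv),fv\rangle
    +\frac12\Re\iint p_t(x,\xi)\bigl(f(x)-f(\xi)\bigr)^2\,\overline{v(x)}v(\xi)\,d\xi\,dx\\
  &\le e^{-t}\|fv\|_2^2+\frac12\int|v(x)|^2\int k_t(x-\xi)\bigl(f(x)-f(\xi)\bigr)^2d\xi\,dx .
\end{align*}
In the last step we used $2|v(x)v(\xi)|\le|v(x)|^2+|v(\xi)|^2$ and symmetry.
The inner integral, divided by $2t$, is uniformly bounded, and it tends to $|\nabla f(x)|^2$
wherever $f$ is differentiable. Subtract both sides from $\|fv\|_2^2$, divide by $t$, and use
\eqref{quot}.
\end{proof}

The second lemma is a quadratic form of Kato's inequality \cite{kat72}.

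\begin{lemma}\label{kato}
Let $h\in C^\infty(\R^d)$ be bounded together with all its derivatives, and let $\inf h>0$.
Let $0\le w\in L_1(\R^d)$ satisfy $-\Delta w=\delta_0+\kappa$ in the sense of distributions,
with $\kappa\in L_\infty(\R^d)$. If $0$ is a Lebesgue point of $|v|^2$, then
\[
  2\Re\int\frac wh\,\overline vF\ge\frac{|v(0)|^2}{h(0)}
  +\int\Bigl(\kappa-\frac{w\Delta h}h\Bigr)\frac{|v|^2}h\,.
\]
\end{lemma}

\begin{proof}
The bound $|p_t(x,\xi)|\le k_t(x-\xi)$ and the inequality
\[
  2|v(x)v(\xi)|\le|v(x)|^2\frac{h(\xi)}{h(x)}+|v(\xi)|^2\frac{h(x)}{h(\xi)}
\]
yield
\[
  2\Re\int\frac wh\,\overline v\,e^{-tH}v
  \le\int\frac{|v|^2}h\Bigl(\frac wh\,e^{t\Delta}h+e^{t\Delta}w\Bigr).
\]
Subtracting this from $2\int\frac wh|v|^2$ and dividing by $t$ we obtain
\[
  2\Re\int\frac wh\,\overline v\,\frac{v-e^{-tH}v}t
  \ge\int\frac{|v|^2}h\Bigl(\frac wh\cdot\frac{h-e^{t\Delta}h}t
      +\frac1t\int_0^t\bigl(k_s+e^{s\Delta}\kappa\bigr)\,ds\Bigr).
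\]
Let $t\to0$. On the left we use \eqref{quot} and $w\overline v/h\in L_1$.
On the right, $(h-e^{t\Delta}h)/t\to-\Delta h$ uniformly, $e^{s\Delta}\kappa\to\kappa$
weak$^*$ in $L_\infty$, and $\int k_s|v|^2/h\to|v(0)|^2/h(0)$ by the Lebesgue point property.
\end{proof}

Next we construct a family of weights, depending on a parameter $Q\ge q_d$. On $[0,j)$ put
\[
  h:=Q-\frac{r^2}{2d}>0,\qquad Z:=b+\frac{h'}h=b-\frac{2r}{2dQ-r^2}\,.
\]
Since $2dQ\ge j^2$, the series in \eqref{b} shows that all Taylor coefficients of $Z$ are
nonnegative. Hence $Z(0)=0$, and $Z$ is positive and increasing on $(0,j)$.
The function $Z^2+\frac1{2h}$ is thus strictly increasing. Its value at $0$ is $\frac1{2Q}<1$,
as $q_d\ge1$. It tends to $\infty$ as $r\to j$, because $Z\to\infty$ if $Q>q_d$ and $h\to0$ if
$Q=q_d$. So there is a unique $\rho=\rho(Q)\in(0,j)$ such that, with $z=z(Q):=Z(\rho)\in(0,1)$,
\begin{equation}\label{rho}
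  h(\rho)=\frac1{2(1-z^2)}\,,\qquad\text{and}\qquad Z^2+\frac1{2h}\le1\ \text{ on }[0,\rho].
\end{equation}
By strict monotonicity, $\rho$ and $z$ depend continuously on $Q\in[q_d,\infty)$. We define
\[
  u:=\begin{cases}h&\text{on }[0,\rho],\\ U&\text{on }(\rho,\infty),\end{cases}
  \qquad
  f:=\begin{cases}\gamma\,\Phi/h&\text{on }[0,\rho],\\
       f(\rho)\exp\bigl(-\int_\rho^ry\bigr)&\text{on }(\rho,\infty),\end{cases}
  \qquad g:=uf^2 .
\]
On $(0,\rho]$ we have $f'/f=-Z$ and $g'/g=h'/h-2Z<0$. We can therefore fix the constant
$\gamma>0$ by requiring $g'(\rho-)=-1/(\sigma\rho^n)$. Finally, let
\[
  G:=\begin{cases}g(\rho)+\frac1\sigma\int_r^\rho s^{-n}\,ds&\text{on }(0,\rho],\\[0.5ex]
       g&\text{on }(\rho,\infty).\end{cases}
\]
Then $u\ge\frac12$, the function $f$ is Lipschitz continuous and decays exponentially, and $G$ is
integrable and bounded below by a positive constant on each bounded set.
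The functions $u$ and $G$ may jump at $\rho$.

\begin{proposition}\label{family}
Let $Q\ge q_d$. Then
\begin{equation}\label{mass}
  \int G=Q+\frac\sigma2\,\rho^nf(\rho)^2\bigl(m(y(\rho))-m(z)\bigr).
\end{equation}
If $H$, $F$, $v$ are as in Theorem~\ref{pointwise} and $0$ is a Lebesgue point of $|v|^2$, then
\begin{equation}\label{family-est}
  \frac{|v(0)|^2}Q+\int G\,\Bigl|F-\frac vu\Bigr|^2\le\int G\,|F|^2 .
\end{equation}
\end{proposition}

\begin{proof}
On $(0,\rho)$ we have $\Delta G=0$ and $\Delta h=-1$, so $(r^n(hG'-Gh'))'=r^nG$.
As $r\to0$, $\sigma r^n(hG'-Gh')\to-Q$. At $\rho$ the functions $G$ and $g$ have the same value and
the same derivative from the left, so there $hG'-Gh'=h^2(f^2)'=-\frac12m(z)f^2$ by \eqref{rho}.
Thus
\[
  \int_{B_\rho}G=Q-\frac\sigma2\,\rho^nf(\rho)^2m(z).
\]
On $(\rho,\infty)$, equation \eqref{ode2} gives $(\ln(r^nm(y)f^2))'=A(y)-2y=-(1-y^2)/y$, that is,
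$(r^nm(y)f^2)'=-2r^nG$. Hence $\int_{|x|>\rho}G=\frac\sigma2\rho^nf(\rho)^2m(y(\rho))$, and
\eqref{mass} follows.

In $B_\rho$ we have $\Delta(fh)=-fh$ and therefore
\begin{equation}\label{g}
\begin{split}
  \Delta g&=2f\Delta(fh)-f^2\Delta h+2h|\nabla f|^2\\
          &=f^2-2h\bigl(f^2-|\nabla f|^2\bigr)=2g\Bigl(Z^2+\frac1{2h}-1\Bigr)\le0,
\end{split}
\end{equation}
by \eqref{rho}. Let $w:=G-g$. This function vanishes outside $B_\rho$, and
$w(\rho)=w'(\rho)=0$. On $(0,\rho)$ we have $(r^nw')'\ge0$ by \eqref{g}, so $w'\le0$ and $w\ge0$.
Moreover $-\Delta w=\delta_0+\ind_{B_\rho}\Delta g$ on $\R^d$.

Extend $h$ from $\overline{B_\rho}$ to a function on $\R^d$ as in Lemma~\ref{kato}.
Since $w/h=G/u-f^2$, that lemma and \eqref{g} give
\[
  2\Re\int\Bigl(\frac Gu-f^2\Bigr)\overline vF
  \ge\frac{|v(0)|^2}Q+\int_{B_\rho}\Bigl(\frac G{u^2}-2\bigl(f^2-|\nabla f|^2\bigr)\Bigr)|v|^2 .
\]
Outside $B_\rho$ we have $2(f^2-|\nabla f|^2)=2(1-y^2)f^2=G/u^2$, so the last integral may be
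taken over $\R^d$. Adding twice the inequality of Lemma~\ref{ims} we arrive at
\[
  2\Re\int\frac Gu\,\overline vF\ge\frac{|v(0)|^2}Q+\int\frac{G|v|^2}{u^2}\,,
\]
which is \eqref{family-est}.
\end{proof}

It remains to choose the parameter.

\begin{proof}[Proof of Theorem~\ref{pointwise}]
First let $Q=q_d$. We apply \eqref{family-est} to $H=-\Delta_{B_j}$ and $F=\ind_{B_j}$.
Here $E_0(H)=1$ and $v(0)=q_d$, so we obtain $q_d\le\int G$. By \eqref{mass} this means
$z\le y(\rho)$.

Now let $Q\to\infty$. Then $h(\rho)\ge Q-q_d\to\infty$, so $z\to1$. Since $b(\rho)\ge z$ and
$b(0)=0$, the radius $\rho$ stays away from $0$. Hence $y(\rho)$ stays away from $1$, and
$z>y(\rho)$ for large $Q$.

By continuity there is $Q\ge q_d$ with $z=y(\rho)$. For this $Q$, \eqref{rho} gives
$h(\rho)=U(\rho)$, and
\[
  b(\rho)=z+\frac{\rho}{d\,h(\rho)}=y(\rho)+\frac{2\rho}d\bigl(1-y(\rho)^2\bigr).
\]
Lemma~\ref{def-lemma}(b) implies $\rho=R$, and then $Q=Q_d$ and $u=u_*$.
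Moreover $\int G=Q_d$ by \eqref{mass}. Since \AssD\ is invariant under translations, the theorem
follows from \eqref{family-est}.
\end{proof}

In the next section, $f$ denotes the weight belonging to $Q=Q_d$. It is continuously
differentiable, because its two logarithmic derivatives $-z$ and $-y(R)$ at $R$ agree.

\section{Proof of Theorems~\ref{main}, \ref{domains} and~\ref{asymp}}\label{sec_proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
After a dilation we may assume $E_0(H)=1$. Theorem~\ref{pointwise} then gives
$|H^{-1}F|^2\le Q_d^2\|F\|_\infty^2$ almost everywhere, which is the upper bound.

We turn to the extremal operator. The function $u_*$ is bounded and Lipschitz continuous, and
it satisfies $-\Delta u_*+u_*\mu=1$ in the sense of distributions, where
\[
  \mu=V\ind_{\{|x|>R\}}\,dx+\alpha\,dS,\qquad
  V:=\frac{\Delta U+1}U\,,\qquad \alpha:=\frac{U'(R)+R/d}{U(R)}\,,
\]
and $dS$ is the surface measure on $\partial B_R$. By Proposition~\ref{profile}(b), $V$ and
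$\alpha$ are positive. Also $V$ is bounded, since by \eqref{ode} it is a continuous function of
$(1/r,y)\in[0,1/R]\times[1/\sqrt3,y(R)]$. By the trace theorem, the form
\[
  \mathfrak a(\psi):=\int|\nabla\psi|^2\,dx+\int|\psi|^2\,d\mu\qquad\bigl(\psi\in H^1(\R^d)\bigr)
\]
is closed, with core $C_c^\infty(\R^d)$. Let $H_*$ be the associated operator. As $\mu\ge0$, the
semigroup $e^{-tH_*}$ is positive and dominated by $e^{t\Delta}$; see \cite[Ch.~2]{ouh05}.

Let $\varphi:=fu_*$, a strictly positive Lipschitz function in $H^1(\R^d)$. In $B_R$ we have
$\varphi=\gamma\Phi$, so $-\Delta\varphi=\varphi$. For $r>R$, equation \eqref{ode3} gives
\[
  \frac{\Delta\varphi}\varphi=\frac{\Delta U}U+y^2-y'-\Bigl(\frac nr+\frac{2U'}U\Bigr)y
  =\frac{\Delta U}U+\frac1U-1=V-1 .
\]
Since $f$ is $C^1$, the jump of $\varphi'$ at $R$ equals $\alpha\varphi(R)$. Thus
$H_*\varphi=\varphi$. Testing this equation with $|\psi|^2/\varphi$ we obtain
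\[
  \mathfrak a(\psi)-\|\psi\|_2^2=\int\varphi^2\,|\nabla(\psi/\varphi)|^2\ge0
  \qquad\bigl(\psi\in C_c^\infty(\R^d)\bigr).
\]
Hence $E_0(H_*)=1$, and $H_*$ satisfies \AssD.

Choose $\theta\in C_c^\infty(B_1)$ with $0\le\theta\le1$ and $\theta(0)=1$. For $L\ge1$ put
$\theta_L:=\theta(\cdot/L)$ and $\psi_L:=\theta_Lu_*$. Then $\psi_L$ is in the domain of $H_*$, and
\begin{equation}\label{cutoff}
  H_*\psi_L=F_L:=\theta_L-2\nabla\theta_L\cdot\nabla u_*-u_*\Delta\theta_L,\qquad
  \|F_L\|_\infty\le1+\frac CL\,,\qquad\|\psi_L\|_\infty=Q_d,
\end{equation}
with $C$ independent of $L$. Letting $L\to\infty$ we find $q(H_*)\ge Q_d$.
\end{proof}

To pass from potentials to domains we use perforated sets, as was done in \cite{ber17},
\cite{hlp18} for the lower bound $q\ge1$. We need the following approximation theorem of
Dal Maso and Mosco \cite{damo87}; see \cite{dama95} for an explicit construction, and also
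\cite[Sect.~4.3]{bubu05}.

\smallskip
\emph{Let $d\ge2$, let $B\subset\R^d$ be a ball, and let $\mu$ be a finite nonnegative Borel
measure on $B$ that vanishes on sets of capacity zero. Then there are open sets
$D_k\subseteq B$ such that, for every $F\in L_2(B)$, the functions $(-\Delta_{D_k})^{-1}F$
converge weakly in $H^1_0(B)$ to the weak solution $\psi\in H_0^1(B)\cap L_2(\mu)$ of
$-\Delta\psi+\psi\mu=F$.}

\begin{proof}[Proof of Theorem~\ref{domains}]
(a) The upper bound is contained in Theorem~\ref{main}. For the lower bound fix $L>R+1$, and let
$H_L$ be the operator in $L_2(B_L)$ associated with the restriction of $\mathfrak a$ to
$H^1_0(B_L)$. Then $E_0(H_L)\ge1$ and $H_L\psi_L=F_L$. The approximation theorem, applied to our
measure $\mu$ on $B_L$, provides open sets $D_k\subseteq B_L$ such that
$(-\Delta_{D_k})^{-1}\to H_L^{-1}$ strongly in $L_2(B_L)$. Since
$|(-\Delta_{D_k})^{-1}F_L|\le\|F_L\|_\infty u_{D_k}$, it follows from \eqref{cutoff} that
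\[
  \liminf_{k\to\infty}\|u_{D_k}\|_\infty\ge\frac{Q_d}{1+C/L}\,.
\]
Suppose that $\lambda_k:=E_0(-\Delta_{D_k})$ converges to a finite limit $\lambda$ along a
subsequence. The $L_2$-normalized ground states $\varphi_k$ are then bounded in $H^1_0(B_L)$, so a
further subsequence converges in $L_2$ to some $\psi\ne0$. Passing to the limit in
$\varphi_k=\lambda_k(-\Delta_{D_k})^{-1}\varphi_k$ gives $\psi=\lambda H_L^{-1}\psi$, whence
$\lambda\ge1$. Therefore $\liminf_kq(-\Delta_{D_k})\ge Q_d/(1+C/L)$. As $L$ is arbitrary, the
supremum over bounded open sets is $Q_d$.

If $D$ is bounded and open, choose a component on which $\|u_D\|_\infty$ is almost attained, and
exhaust it by smooth connected subdomains. Their torsion functions increase to $u_D$ on this
component, and their ground state energies are at least $E_0(-\Delta_D)$. So smooth connected
sets give the same supremum.

(b), (c) Let $|D|<\infty$ and, without loss of generality, $E_0(-\Delta_D)=1$.
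The function $u_D$ is continuous in $D$, so Theorem~\ref{pointwise} applies with $F=\ind_D$ at
every $x\in D$. Adding $\int_{\{x+\xi\notin D\}}G(\xi)\,d\xi$ to both sides we obtain
\begin{equation}\label{stab}
  \int_{\R^d}G(\xi)\Bigl(1-\frac{u_D(x+\xi)}{u_*(\xi)}\Bigr)^2d\xi\le Q_d-\frac{u_D(x)^2}{Q_d}\,.
\end{equation}
This implies (c). Let $B$ be the ball about $0$ with $|B|=2|D|$. Then $u_D(x+\cdot\,)$ vanishes
on at least half of $B$, so the left hand side of \eqref{stab} is at least $|D|\inf_BG>0$.
This bound does not depend on $x$, and (b) follows.
\end{proof}

For the asymptotics we first compare $U$ with the solution of a linear equation, and then
locate $R$ near the first maximum of $J_\nu$.

\begin{proof}[Proof of Theorem~\ref{asymp}]
Let $d$ be large; the constants $C,c>0$ and the $O$-terms below are independent of $d$.
Put $r_0:=n/2$, and for $r\ge r_0$ let
\[
  \vartheta(r):=1-\frac{r_0}r\,,\qquad
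  E(r):=\exp\Bigl(-\int_{r_0}^r\vartheta\Bigr)=\Bigl(\frac r{r_0}\Bigr)^{r_0}e^{r_0-r}.
\]
Then $\int_{r_0}^\infty\vartheta E=1$, and Laplace's method gives
$\int_{r_0}^\infty E=\sqrt{\pi r_0/2}+O(1)=\frac12\sqrt{\pi d}+O(1)$.

\emph{Step 1.} Inserting $\zeta=\frac{(1-y)(1+3y)}y-2\vartheta$ into \eqref{Uprime} we obtain
\[
  U'=\vartheta U-\frac12-\eps,\qquad
  \eps:=\frac{\vartheta}{2(1+3y^2)}+\frac{(1-y)(3y^2-1)}{2(1+y)(1+3y^2)}\,.
\]
For $r\ge r_0$ we have $0\le\eps\le\vartheta+1/U$. Since $U$ is bounded at infinity,
\begin{equation}\label{UE}
  U(r)E(r)=\int_r^\infty\bigl(\tfrac12+\eps\bigr)E\qquad(r\ge r_0).
\end{equation}
From $\vartheta'\le1/r_0$ we get $E(r+s)\ge e^{-3/2}E(r)$ for
$0\le s\le(\vartheta(r)+r_0^{-1/2})^{-1}$. Thus \eqref{UE} implies
\begin{equation}\label{U-lower}
  \frac1{U(r)}\le C\bigl(\vartheta(r)+d^{-1/2}\bigr)\qquad(r\ge r_0).
\end{equation}
Consequently $\int_{r_0}^\infty\eps E=O(1)$, and \eqref{UE} becomes
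\begin{equation}\label{UE2}
  U(r)E(r)=\frac14\sqrt{\pi d}-\frac12\int_{r_0}^rE+O(1),\qquad\text{uniformly for }r\ge r_0 .
\end{equation}

\emph{Step 2.} Let $j'<j$ be the first positive zero of $J_\nu'$. By
\cite[9.5.14, 9.5.16]{abst72} (see \cite[\S10.21(vii)]{dlmf} for the coefficient in terms of $a'$),
\[
  j=\nu+O(\nu^{1/3}),\qquad j'=\nu+|a'|\,(\nu/2)^{1/3}+O(\nu^{-1/3}).
\]
In particular $j'>d/2$. Hence at $r=j'$,
\[
  b=\frac\nu{j'}<1\le y+(1-y^2)\le y+\frac{2j'}d(1-y^2),
\]
and \eqref{N-sign} shows that $j'<R<j$. It follows that $\vartheta(R)=O(d^{-2/3})$, and
$1/U(R)=O(d^{-1/2})$ by \eqref{U-lower}.

The function $P:=-J_\nu'/J_\nu=b-\nu/r$ vanishes at $j'$. On $[j',j)$ it satisfies
\[
  P'=P^2-\frac Pr+1-\frac{\nu^2}{r^2}\ge1-\frac{\nu^2+\frac14}{(j')^2}\ge c\,d^{-2/3}.
\]
On the other hand, \eqref{match} gives
\[
  P(R)\le1-\frac\nu R+\frac R{d\,U(R)}=O(d^{-1/2}).
\]
So $R-j'=O(d^{1/6})$, and
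\[
  \ell:=R-r_0=|a'|\,(d/4)^{1/3}+O(d^{1/6}).
\]

\emph{Step 3.} Since $\ell=O(d^{1/3})$, we have $1/E(R)=1+\ell^2/d+O(d^{-2/3})$ and
$\int_{r_0}^RE=\ell+O(1)$. By \eqref{UE2},
\[
  U(R)=\frac14\sqrt{\pi d}-\frac\ell2+\frac{\sqrt\pi}4\,\frac{\ell^2}{\sqrt d}+O(1),
  \qquad\text{while}\qquad
  \frac{R^2}{2d}=\frac d8+\frac\ell2+O(1).
\]
The sum of these two expressions is $Q_d$, and $\ell^2/\sqrt d=(a')^2\,4^{-2/3}d^{1/6}+O(1)$.
\end{proof}

\end{document}
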